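\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\zig}{\mathrm{zig}}
\newcommand{\oh}{\mathrm{oh}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Odd clique minors and topological bounds]{Odd clique minors and topological bounds:\\ a polylogarithmic error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner showed that a topological lower bound of $t$ on the chromatic number forces $K_{\lfloor t/2\rfloor+1}$ as an odd-minor. We prove that if the bound comes from the $\Z_2$-index of the box complex, then it forces an odd clique minor of order $t-(\log t)^{O(1)}$. This is best possible up to the error term, and it applies in particular to the bounds of Lov\'asz and of Dol'nikov and K\v{r}\'{i}\v{z}.

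\noindent For large $t$, the error term disappears unless the graph has a clique of order $t/(\log t)^{O(1)}$. For graphs of bounded clique number we obtain odd clique minors of order $\exp(t^{\Omega(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_h$-expansion} in a graph $G$ consists of $h$ disjoint trees, every two of which are joined by an edge. It is \emph{odd} if its vertices can be colored black and white such that the trees are properly colored and every two trees are joined by a monochromatic edge. In this case $G$ contains $K_h$ as an \emph{odd-minor}. We write $\oh(G)$ for the largest such $h$.

The Odd Hadwiger's conjecture of Gerards and Seymour (see~\cite{jensentoft}) asserted that $\oh(G)\ge\chi(G)$. K\"uhn, Sauermann, Steiner and Wigderson~\cite{kssw} refuted it by constructing graphs with $\chi(G)\ge(\frac32-o(1))\oh(G)$, and a counterexample to Hadwiger's conjecture itself has since been announced~\cite{openai}. On the positive side, $\chi(G)$ is now known to be at most linear in $\oh(G)$~\cite{norinsteiner}; the bound $\chi(G)\le 6\,\oh(G)-4$ is recorded in~\cite{chordal}. It is therefore natural to ask which lower bounds on $\chi(G)$ are also lower bounds on $\oh(G)$.

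\medskip
\paragraph{\textbf{Topological lower bounds.}} The method of Lov\'asz~\cite{lovasz} has led to a hierarchy of lower bounds on the chromatic number, described by Matou\v{s}ek and Ziegler~\cite{matousekziegler} and by Daneshpajouh and Meunier~\cite{danesh}. We only need the following notions.

\begin{definition}[Box complexes and index, cf.~\cite{matousekziegler,danesh}]
The faces of the simplicial complex $\mathsf B_0(G)$ are the sets $(A_1\times\{1\})\cup(A_2\times\{2\})$, where $A_1,A_2\subseteq V(G)$ and every vertex of $A_1$ is adjacent to every vertex of $A_2$. The subcomplex $\mathsf B(G)$ consists of the faces for which each of $A_1,A_2$ has a common neighbor. The group $\Z_2$ acts freely on both complexes by exchanging $A_1$ and $A_2$. The \emph{index} $\ind X$ of a free $\Z_2$-space $X$ is the least $r$ for which there is a continuous equivariant map from $X$ to the sphere $S^r$ with the antipodal action.
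\end{definition}

The top of the hierarchy reads
\[\ind\mathsf B(G)+2\ \le\ \mathrm{Xind}(\mathrm{Hom}(K_2,G))+2\ \le\ \zig(G)\ \le\ \chi(G),\]
where the cross-index $\mathrm{Xind}$ and the zig-zag-number $\zig$ are defined combinatorially. The remaining lower bounds on $\chi(G)$ in the hierarchy are all at most $\ind\mathsf B(G)+2$, see~\cite[Figure~1]{danesh}. They include the connectivity bound of Lov\'asz, the bounds given by the coindex and the cohomological index, and the colorability defect of Dol'nikov and K\v{r}\'{i}\v{z}.

Simonyi and Tardos~\cite{simonyitardos} noticed that a topological bound of $t$ forces an ordinary $K_{\lfloor t/2\rfloor+1}$-minor. Simonyi and Zsb\'an~\cite{simonyizsban} asked whether a linear bound also holds for odd-minors, and Steiner answered their question.

\begin{theorem}[Steiner~\cite{steiner}]\label{thm:steiner}
If $\zig(G)\ge t\ge1$, then $\oh(G)\ge\lfloor t/2\rfloor+1$.
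\end{theorem}

Steiner also showed that for Kneser and Schrijver graphs there is no loss of a factor~$2$, and raised the question of tight results for the parameters in the hierarchy. For the index, this question reads as follows.

\begin{problem}[cf.~\cite{simonyizsban,steiner}]\label{prob}
Does $\ind\mathsf B(G)+2\ge t$ imply $\oh(G)\ge t$?
\end{problem}

\paragraph{\textbf{Our results.}} Our main theorem settles Problem~\ref{prob} up to a polylogarithmic additive term. Throughout, $\log$ is the binary logarithm.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ with $\ind\mathsf B(G)+2\ge t\ge2$ satisfies
\[\oh(G)\ \ge\ t-C(\log t)^{200}.\]
\end{theorem}

Complete graphs show that the right-hand side cannot exceed $t$. By~\cite{kssw}, the statement is false with $\chi(G)$ in place of $\ind\mathsf B(G)+2$. We also obtain the exact bound in the absence of very large cliques, and a much stronger bound when all cliques are small.

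\begin{theorem}\label{thm:exact}
Let $t$ be a sufficiently large integer. If $\ind\mathsf B(G)+2\ge t$ and $\omega(G)\le t/(\log t)^{100}$, then $G$ contains $K_t$ as an odd-minor.
\end{theorem}

\begin{theorem}\label{thm:exp}
There is an absolute constant $c>0$ such that every graph $G$ with $\ind\mathsf B(G)+2\ge t\ge2$ satisfies $\oh(G)\ge\exp\big(c\,(t/\omega(G)^6)^{1/13}\big)$.
\end{theorem}

We have not optimized the exponents. Problem~\ref{prob} remains open in general. Moreover, our proofs use homotopy theory, and they do not improve Theorem~\ref{thm:steiner} under the weaker assumption that only $\mathrm{Xind}$ or $\zig$ is large.

The idea of the proof is as follows. Cohomology of $\mathsf B_0(G)$ in dimension $s-1$ yields $s$ candidates for branch sets, each with one or two vertices. If few edges are missing among them, then almost all of them can be arranged into an odd clique minor. We therefore localize the box complex to such \emph{near-cliques}, in three steps. The first step passes to vertex sets of size polynomial in $\oh(G)$ and costs a constant number of dimensions. The second step costs polylogarithmically many. The third step can be much more expensive, but then it discards many vertices, and we turn these into additional branch sets that pay for it.

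\section{Covers of the box complex}

All maps in this paper are continuous. For $x\in\R^V$ we write $x=x^+-x^-$ for the decomposition into positive and negative parts, $|x|=x^++x^-$, and $x(W)=\sum_{v\in W}x_v$. For a real number $s$ let $s_+=\max(s,0)$. To \emph{normalize} a nonzero vector means to divide it by its $\ell_1$-norm. For a graph $G$ with vertex set $V$, we realize $\mathsf B_0(G)$ as
\[K(G)=\{x\in\R^V:\ \|x\|_1=1\text{ and }x_ux_v\ge0\text{ whenever }uv\notin E(G)\},\]
with the action $x\mapsto-x$. We abbreviate $K[W]=K(G[W])$.

\begin{definition}
Let $k\ge1$ be an integer, let $\delta>0$, and let $\mathcal W$ be a non-empty family of subsets of $V$. A \emph{$(k,\delta)$-cover of $G$ by $\mathcal W$} consists of an odd map $\theta:K(G)\to\R^k$, finitely many closed sets $X_i=-X_i$ with union $\theta^{-1}(0)$, and a \emph{label} $W_i\in\mathcal W$ for each $X_i$. We require that every $x\in\theta^{-1}(0)$ lies in at most $k$ of the sets $X_i$ and satisfies
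\[|x|\Big(\bigcap_{i:\,x\in X_i}W_i\Big)\ge1-\delta.\]
\end{definition}

A cover remains a cover if $k$ or $\delta$ is increased. When convenient, we extend $\theta$ positively homogeneously to the cone over $K(G)$. We will use the following fact, which holds for a generic linear map.

\begin{observation}\label{obs:generic}
If $Y\subseteq\R^m$ is contained in finitely many linear subspaces of dimension at most $k$, then some linear map $\R^m\to\R^k$ has no zero in $Y\setminus\{0\}$.
\end{observation}

\begin{lemma}\label{lem:operations}
Let $G$ be a graph.
\begin{enumerate}
\item For every tree-decomposition of $G$ and every $\delta>0$, there is a $(2,\delta)$-cover of $G$ by the bags.
\item Let $V$ be the disjoint union of $V_1$ and $V_2$, and suppose that $G[V_j]$ has a $(k_j,\delta)$-cover by $\mathcal W_j$ for $j=1,2$. Then $G$ has a $((k_1+1)(k_2+1),2\delta)$-cover by the unions of a member of $\mathcal W_1$ and a member of $\mathcal W_2$.
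\item Suppose that $G$ has a $(k_1,\delta_1)$-cover by $\mathcal W$, where $\delta_1<1$, and that for each $W\in\mathcal W$ the graph $G[W]$ has a $(k_2,\delta_2)$-cover by members of $\mathcal W'$. Then $G$ has a $(2k_1k_2,\delta_1+k_1\delta_2)$-cover by $\mathcal W'$. If the odd maps in the covers of the graphs $G[W]$ have no zeros, then neither has the odd map in the new cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T$ be the tree, let $B_i$ be the bag of the node $i$, and let $T_v$ be the subtree of nodes whose bags contain $v$. Put $\mu(p)=\min_i p(V\setminus B_i)$ and $\theta(x)=\mu(x^+)-\mu(x^-)$. If $\mu(x^+)>0$, then by the Helly property two vertices of $\supp x^+$ have disjoint subtrees. For every $v\in\supp x^-$, the subtree $T_v$ contains the path between these two, so $\mu(x^-)=0$. Hence $\theta(x)=0$ implies $\mu(x^+)=\mu(x^-)=0$. In that case the subtrees $T_v$ with $v\in\supp x$ intersect pairwise, and so they have a common node.

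View $T$ as a metric tree with edges of length $1$, fix a node $o$, and let $\gamma=\delta/(2|V(T)|^2)$. For $x\in\theta^{-1}(0)$, the function
\[z\mapsto\sum_v|x_v|\dist(z,T_v)+\gamma\dist(z,o)^2\]
is strictly convex along every path of $T$. It thus has a unique minimizer $z(x)$, which depends continuously on $|x|$. Evaluating at a common node shows that the minimum is at most $\delta/2$. Give $X_i=\{x\in\theta^{-1}(0):\dist(z(x),i)\le\frac12\}$ the label $B_i$. No point lies in three of these sets. If $x\in X_i$ and $v\notin B_i$, then $\dist(z(x),T_v)\ge\frac12$. The vertices satisfying the last inequality have total $|x|$-mass at most $\delta$.

(2) Let $x^j$ be the restriction of $x$ to $V_j$, and put $\theta(x)=(\theta_1(x^1),\theta_2(x^2))$, where $\theta_1,\theta_2$ are the given maps. For each $j$ we cover $\theta^{-1}(0)$ as follows. For each set $X$ of the cover of $G[V_j]$, take the points with $\|x^j\|_1\ge\delta$ and $x^j/\|x^j\|_1\in X$, keeping the label of $X$. In addition, take the points with $\|x^j\|_1\le\delta$, with an arbitrary label from $\mathcal W_j$. Every point lies in at most $k_j+1$ of these sets, and the intersection of their labels misses mass at most $\delta$ in $V_j$. Now intersect each set for $j=1$ with each set for $j=2$, and take the union of their labels.

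(3) Let $\theta,X_i,W_i$ be the cover of $G$, where all $X_i$ are non-empty, and let $\theta_i,X_{ij},W_{ij}$ be the cover of $G[W_i]$. For small $r>0$, at most $k_1$ of the functions $\varphi_i(x)=(r-\dist(x,X_i))_+$ are positive at any point. The odd map $\Theta(x)=\big(\theta(x),(\varphi_i(x)\theta_i(x|_{W_i}))_i\big)$ then has at most $k_1+k_1k_2\le2k_1k_2$ nonzero coordinates at any point. By Observation~\ref{obs:generic}, some odd map to $\R^{2k_1k_2}$ has the same zeros as $\Theta$.

For each pair $i,j$, take the set of zeros $x\in X_i$ of $\Theta$ whose normalized restriction to $W_i$ lies in $X_{ij}$, and label it by $W_{ij}$. These closed sets cover the zeros of $\Theta$ with multiplicity at most $k_1k_2$. At each zero, the intersection of the labels misses mass at most $\delta_1+k_1\delta_2$. If there are no sets $X_{ij}$, then $\Theta$ has no zeros.
\end{proof}

The first localization step relies on three results from structural graph theory.
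\begin{itemize}
\item[(S1)] Every graph has a tree-decomposition such that any two subsets of the same bag that have the same size $s$ are joined by $s$ disjoint paths. This is a property of the lean tree-decompositions of Thomas~\cite{thomas}.
\item[(S2)] There is a constant $c_0>0$ with the following property. Suppose that $G$ has a $K_r$-expansion with $r=\lceil c_0l\sqrt{\log l}\,\rceil$, but no odd $K_l$-expansion. Then there is a set $X$ of fewer than $8l$ vertices such that the unique block of $G-X$ meeting all trees of the expansion disjoint from $X$ is bipartite (Geelen, Gerards, Reed, Seymour and Vetta~\cite{geelen}).
\item[(S3)] Every $K_r$-minor-free graph has a tree-decomposition whose torsos are almost-embeddable, where the Euler genus, the number of apex vertices, and the number and width of the vortices are $r^{O(1)}$ (Gorsky, Seweryn and Wiederrecht~\cite{gsw}). An almost-embeddable graph with Euler genus $g$, with $p$ vortices of width $w$ and without apex vertices has layered treewidth at most $(w+1)(2g+2p+3)$ (Dujmovi\'c, Morin and Wood~\cite{dmw}).
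\end{itemize}
By separating the even layers from the odd layers and adding the apex vertices to one side, we can split each bag in (S3) into two sets that induce subgraphs of treewidth $r^{O(1)}$. This is all that we need from (S3).

\begin{lemma}\label{lem:small}
There are absolute constants $k_0,C_0$ such that for every $\delta>0$, every graph $G$ has a $(k_0,\delta)$-cover by sets of size at most $(2\,\oh(G))^{C_0}$.
\end{lemma}

\begin{proof}
Call a graph \emph{$(k,m)$-local} if for every $\delta>0$ it has a $(k,\delta)$-cover by sets of size at most $m$. By Lemma~\ref{lem:operations}, a graph of treewidth less than $m$ is $(2,m)$-local. A graph that splits into two $(k,m)$-local induced subgraphs is $((k+1)^2,2m)$-local. A graph with a tree-decomposition whose bags induce $(k,m)$-local graphs is $(4k,m)$-local.

Let $l$ be the least integer greater than $\oh(G)$ for which $r=\lceil c_0l\sqrt{\log l}\,\rceil\ge20l$. It suffices to show that $G[B]$ is $(O(1),r^{O(1)})$-local for each bag $B$ of the decomposition in (S1). If $G[B]$ has no $K_r$-minor, this follows from (S3) and the rules above.

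Otherwise, apply (S2) to $G$ and a $K_r$-expansion contained in $G[B]$. We obtain a set $X$ and a bipartite block of $G-X$, with vertex set $U$ say, such that $|U\cap B|\ge r-8l>8l$. Every component of $G-X-U$ has at most one neighbor in $U$, and hence at most $8l$ neighbors in total. By (S1), it contains at most $8l$ vertices of $B$. Thus $G[B\setminus U]$ has treewidth less than $16l$, while $B\cap U$ is the union of two independent sets. The rules above apply again.
\end{proof}

We next explain how covers bound the index. For $C\subseteq V$, let $\lambda(C)$ be the largest $s\ge0$ such that $\widetilde H^{s-1}(K[C'];\Z)\ne0$ for some $C'\subseteq C$, where $\widetilde H^{-1}(\emptyset;\Z)=\Z$. This is a variant of the Leray number (see e.g.~\cite{kalaimeshulam}), and clearly $\lambda(C)\le|C|$. Covers of small multiplicity have recently been used to bound the index of sign complexes~\cite{blondal}. The point of the next lemma is that the cost $c(W)$ may vary with $W$ and is only charged locally.

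\begin{lemma}\label{lem:glue}
Suppose that $G$ has a $(k,\frac12)$-cover by $\mathcal W$, and let $d$ be an integer. Suppose that for each $W\in\mathcal W$ there is an integer $c(W)\ge1$ such that $G[W]$ has a $(c(W),\frac14)$-cover by a family of sets $C$ that all satisfy $\lambda(C)+12k\,c(W)\le d$. Then $\ind K(G)\le d+2k$.
\end{lemma}

\begin{proof}
We begin with two general claims. Suppose that each vertex $i$ of a simplicial complex carries a label $W_i$. For a point $b$ with barycentric coordinates $b_i$, we then write $W(b)=\bigcap_{i:\,b_i>0}W_i$.

\medskip
\noindent\textbf{Claim 1.} \emph{Let a $(k,\frac12)$-cover of a graph $G$ by $\mathcal W$ with odd map $\theta$ be given. Then there are a finite simplicial complex $\Sigma$ of dimension at most $k$ with vertices labeled by members of $\mathcal W$, an even map $b:K(G)\to\Sigma$ and an odd map $y:K(G)\to\R^V$ with the following properties. Each $y(x)_v$ is a non-negative multiple of $x_v$, we have $\supp y(x)\subseteq W(b(x))$, and $y$ and $\theta$ have no common zero.}

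\begin{proof}
Let $X=\theta^{-1}(0)$. If $X=\emptyset$, take a point for $\Sigma$ and $y=0$. Otherwise, let $X_1,X_2,\ldots$ be the non-empty sets of the cover. By compactness there is $r>0$ such that for every non-empty index set $\sigma$, a point $x$ within $\ell_1$-distance $r$ of each $X_i$ with $i\in\sigma$ is within distance $\frac14$ of a point of $\bigcap_{i\in\sigma}X_i$. In this situation $|\sigma|\le k$ and $|x|(\bigcap_{i\in\sigma}W_i)>0$.

Add an index $0$ with an arbitrary label. Let $b(x)$ be the normalization of the vector with entry $(\dist(x,X)-r/2)_+$ at $0$ and entries $(r-\dist(x,X_i))_+$ for $i\ge1$. At most $k+1$ entries are positive, so we may take for $\Sigma$ the $k$-skeleton of the simplex on all indices. The map
\[y(x)_v=x_v\,(r/2-\dist(x,X))_+\prod_{i\ge1:\ v\notin W_i}(\dist(x,X_i)-r)_+\]
has the required support, and it does not vanish on $X$ by the choice of $r$.
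\end{proof}

\noindent\textbf{Claim 2.} \emph{Let $r\ge2$, and let $(E,E')$ be a pair of finite free $\Z_2$-CW-complexes with $H^i(E,E';\Z)=0$ for all $i>r$. Then every equivariant map $E'\to S^r$ extends equivariantly to $E$.}

\begin{proof}
By equivariant obstruction theory~\cite[Section~II.3]{tomdieck}, it suffices to show that $H^i_{\Z_2}(E,E';A)=0$ for all $i>r$ and all $\Z[\Z_2]$-modules $A$. For $A=\Z[\Z_2]$ this group is $H^i(E,E';\Z)$. As $E$ is finite, the assertion follows for all free modules. In general, choose an exact sequence $0\to A'\to F\to A\to0$ with $F$ free. Then $H^i_{\Z_2}(E,E';A)$ embeds into $H^{i+1}_{\Z_2}(E,E';A')$, and we conclude by downward induction on $i$.
\end{proof}

Apply Claim~1 to the given cover of $G$. Renumber the vertices of $\Sigma$ as $1,\ldots,N$ such that the numbers $c_j=c(W_j)$ are non-decreasing. Let $G^+$ be the join of $G$ with a clique, whose vertex set is partitioned into $Q_0,\ldots,Q_N$ with $|Q_0|=k$ and $|Q_j|=4c_j$ for $j\ge1$. In the rest of the proof, $K[\cdot]$ refers to $G^+$. Put $\gamma=1/(2k+2)$, and for $0\le j\le N$ let
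\[U_j(b)=W(b)\cup Q_0\cup\bigcup_{1\le i\le j:\ b_i\ge\gamma}Q_i,\qquad A_j=\{(b,x):b\in\Sigma,\ x\in K[U_j(b)]\}.\]
The group acts on the coordinate $x$ only. Regarding $\theta(x)$ as a vector in $\R^{Q_0}$, we map $K(G)$ equivariantly to $A_0$ by sending $x$ to the pair formed by $b(x)$ and the normalization of $y(x)+\theta(x)$.

Fix $j\ge1$, and let $Q_{<j}=Q_0\cup\dots\cup Q_{j-1}$. The clique $Q_{<j}$ has a trivial $(1,\frac14)$-cover with the single label $Q_{<j}$. By Lemma~\ref{lem:operations}(2), the graph $G^+[W_j\cup Q_{<j}]$ thus has a $(4c_j,\frac12)$-cover by sets $C\cup Q_{<j}$ with $\lambda(C)+12kc_j\le d$. Let $\theta^j$ be its odd map, with values in $\R^{Q_j}$. Let $\Sigma^j,b^j,y^j$ be given by Claim~1, and write $W^j(\cdot)$ for the intersections of labels on $\Sigma^j$.

We define an equivariant map $f_j:A_{j-1}\to A_j$. If $b_j\le\gamma$, then $f_j$ fixes $(b,x)$. If $b_j\ge\gamma$, then $f_j$ keeps $b$ and replaces $x$ by the normalization of
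\[(1-s)x+s\,(y^j(x)+\theta^j(x)),\qquad\text{where }s=\min\{1,(b_j-\gamma)/\gamma\}.\]
By Claim~1, this vector is nonzero, and its normalization lies in $K[U_j(b)]$. The sets $\Sigma_j=\{b\in\Sigma:b_j\ge2\gamma\}$ cover $\Sigma$. Over $\Sigma_j$ we have $s=1$. There, by recording $b'=b^j(x)$, the map $f_j$ factors through
\[E_j=\{(b,b',x):\ b\in\Sigma_j,\ b'\in\Sigma^j,\ x\in K[U_j(b)\cap(W^j(b')\cup Q_j)]\}\]
followed by the projection $E_j\to A_j$ that forgets $b'$. Let $\Sigma_{>j}=\bigcup_{i>j}\Sigma_i$, and let $E_j'$ be the part of $E_j$ with $b\in\Sigma_{>j}$.

Subdivide $\Sigma$ such that all sets $\Sigma_i$ and $\{b:b_i\ge\gamma\}$ become subcomplexes. The fiber of $E_j$ is constant over each open cell of $\Sigma_j\times\Sigma^j$, and it can only grow on the boundary of the cell. Hence $E_j$ and $E'_j$ are free subcomplexes of $\Sigma\times\Sigma^j\times K(G^+)$. Each fiber is the $m$-fold suspension of some $K[C']$, where $C'\subseteq V$ and $\lambda(C')\le d-12kc_j$. By our ordering of the $c_i$, we have $1\le m\le k+4(k+1)c_j$. The cells of the base have dimension at most $k+4c_j$. Filtering by the skeleta of the base, we conclude that $H^i(E_j,E_j';\Z)=0$ whenever
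\[i>(d-12kc_j)+(k+4(k+1)c_j)+(k+4c_j).\]
In particular, this holds for all $i>r:=d+2k$.

Finally, for $j=N,\ldots,0$ we construct an equivariant map $g_j$ to $S^r$ from the part of $A_j$ over $\Sigma_{>j}$. For $j=N$ the domain is empty. Given $g_j$, its pullback to $E'_j$ extends to $E_j$ by Claim~2. Define $g_{j-1}$ over $\Sigma_j$ by means of this extension, and over $\Sigma_{>j}$ as $g_j\circ f_j$. The two definitions agree on the intersection of these closed sets. The composition of $K(G)\to A_0$ with $g_0$ shows that $\ind K(G)\le r$.
\end{proof}

\section{Covers by near-cliques}

In this section, $\ell\ge2$ is an integer and $G$ is a graph with at most $n=2^\ell$ vertices. For $u\in V$, let $M(u)$ consist of $u$ and all vertices not adjacent to $u$, and let $M(Y)=\bigcup_{u\in Y}M(u)$. The following notion records in a low-dimensional way which sets $M(u)$ carry little mass.

\begin{definition}
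An \emph{$(\eps,k)$-sketch} of a set $Z\subseteq V$ consists of an odd map $\theta:K(G)\to\R^{2k+1}$, a compact polyhedron $P\subseteq\R^Z$ of dimension at most $k$, and an even map $\pi:\theta^{-1}(0)\to P$, such that for all $x\in\theta^{-1}(0)$ and $u\in Z$:
\begin{itemize}
\item[(i)] if $x_u\ne0$, then $\pi(x)_u\le0.1$;
\item[(ii)] if $\pi(x)_u<0.9$, then $|x|(M(u))\le2\eps$.
\end{itemize}
\end{definition}

Let $\Delta=\{p\in\R^V:p\ge0,\ p(V)\le1\}$, and consider the seminorm $\|p\|_*=\max_u|p(M(u))|$ on $\R^V$. The next lemma combines Maurey's sampling argument~\cite{pisier} with the iteration of a smoothing map, a device used to bound the dimension of attractors (see e.g.~\cite{emz}).

\begin{lemma}\label{lem:smooth}
For every $\eps\in(0,1)$ there is a map $\Phi:\Delta\to\Delta$ such that $\|\Phi(p)-p\|_*\le\eps$ for all $p$, and $\Phi(\Delta)$ is a union of $\exp(O(\ell^{13}\eps^{-6}))$ sets of $*$-diameter at most $\eps/n$.
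\end{lemma}

\begin{proof}
Let $R\ge r>0$. A vector of $\ell_1$-norm at most $R$ is the expectation of a random vector with values in $\{0\}\cup\{\pm Re_v:v\in V\}$. By Hoeffding's inequality, the average of $s=\lceil16\ell R^2/r^2\rceil$ independent samples has $*$-distance more than $r/2$ from it with probability at most $2ne^{-2\ell}<1$. There are at most $(2n+1)^s$ possible averages. Hence:
\begin{itemize}
\item[($\ast$)] Every subset of an $\ell_1$-ball of radius $R$ is a union of $\exp(O(\ell^2R^2/r^2))$ sets of $*$-diameter at most $r$.
\end{itemize}

Put $\gamma=\eps/(2\ell)$. Split $\Delta$ into $N=\exp(O(\ell^2/\gamma^2))$ non-empty sets of $*$-diameter at most $\gamma$, and pick points $p_1,\ldots,p_N$, one in each. Let $\beta=(1+\ln N)/\gamma=O(\ell^5\eps^{-3})$, and define
\[\Psi(p)=\sum_iw_i(p)\,p_i,\qquad w_i(p)=\frac{e^{-\beta\|p-p_i\|_*}}{\sum_je^{-\beta\|p-p_j\|_*}}.\]
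The denominator is at least $e^{-\beta\gamma}$, so $\beta\|p-p_i\|_*\le\beta\gamma-\ln w_i(p)$. Since the entropy of $w(p)$ is at most $\ln N$, we get $\|\Psi(p)-p\|_*\le\gamma+(\ln N)/\beta\le2\gamma$.

When the exponents are varied in a direction $\xi\in\R^N$, the derivative of $w$ has entries $w_i(\xi_i-\sum_jw_j\xi_j)$, and so it has $\ell_1$-norm at most $2\|\xi\|_\infty$. It follows that
\[\|\Psi(p)-\Psi(p')\|_1\le2\beta\|p-p'\|_*.\]
By ($\ast$), the image under $\Psi$ of a set of $*$-diameter at most $r$ is therefore a union of $\exp(O(\ell^2\beta^2))$ sets of $*$-diameter at most $r/2$, for every $r>0$.

Let $\Phi$ be the $\ell$-th iterate of $\Psi$. It moves each point by at most $2\gamma\ell=\eps$. Its image is a union of $N\exp(O(\ell^3\beta^2))$ sets of $*$-diameter at most $\gamma2^{-\ell}\le\eps/n$.
\end{proof}

\begin{lemma}\label{lem:sketch}
The following sketches exist.
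\begin{enumerate}
\item For $\eps\in(0,1)$, the set $V$ has an $(\eps,k)$-sketch with $k=O(\ell^{13}\eps^{-6})$.
\item For $\eps>0$ and $0<\rho\le\frac1{80}$, every $Z\subseteq V$ has an $(\eps,k)$-sketch with $k\le2\ell+12\ell^2/(\eps\rho^2)+120\rho|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\subseteq V$, define $f:\Delta\to\R^Z$ by $f(p)_u=\min\{1,p(M(u))/\eps\}$.

\medskip
\noindent\textbf{Claim.} \emph{Let $f':\Delta\to\R^Z$ be a map with $\|f'-f\|_\infty\le\frac1{20}$ whose image is covered by $N$ balls of radius $\rho\le\frac1{80}$ in the maximum norm. Then $Z$ has an $(\eps,k)$-sketch with $k=\lfloor\log N+120\rho|Z|\rfloor$.}

\begin{proof}
For each $u\in Z$, shift the grid $\frac1{20}\Z$ independently and uniformly at random. Let $r_u:\R\to\R$ round to the nearest grid point, except within distance $\rho$ of the midpoints between consecutive grid points, where it interpolates linearly. Put $\tilde f(p)_u=r_u(f'(p)_u)$, so that $\|\tilde f-f\|_\infty\le0.1$.

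For the center of one of the balls, let $m$ be the number of its coordinates that lie within $2\rho$ of a midpoint. Then $\mathbb E[2^m]=(1+80\rho)^{|Z|}\le2^{120\rho|Z|}$. Summing over the centers, we find shifts for which $m\le k$ for all of them. Then every $\tilde f(p)$ has at most $k$ coordinates off the grids. So $\tilde f(\Delta)$ lies in a finite union $P$ of grid cubes of dimension at most $k$.

The difference set $P-P$ lies in finitely many linear subspaces of dimension at most $2k+1$. By Observation~\ref{obs:generic}, there is an odd map $\theta:K(G)\to\R^{2k+1}$ that vanishes exactly where $\tilde f(x^+)=\tilde f(x^-)$. Let $\pi(x)$ be this common value. If $x_u\ne0$, then one of $x^+(M(u))$ and $x^-(M(u))$ is zero, which gives (i). If $\pi(x)_u<0.9$, then $f(x^+)_u<1$ and $f(x^-)_u<1$, which gives (ii).
\end{proof}

For (1), take $\Phi$ from Lemma~\ref{lem:smooth} with $\eps/20$ in place of $\eps$. Apply the claim with $Z=V$, $f'=f\circ\Phi$ and $\rho=1/(20n)$.

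For (2), write $p\in\Delta$ as the expectation of a random vector with values in $\{0\}\cup\{e_v:v\in V\}$, and let $\hat p$ be the average of $s=\lceil6\ell/(\eps\rho^2)\rceil$ independent samples. By Chernoff's inequality,
\[\Pr\big[\,|f(\hat p)_u-f(p)_u|>\rho\,\big]\le2e^{-s\eps\rho^2/3}\le2e^{-2\ell}<1/n\]
for every $u\in Z$. (If $p(M(u))>\eps$, then only the lower tail matters.) Hence $f(\Delta)$ is covered by $(n+1)^s\le2^{2\ell s}$ balls of radius $\rho$, and we apply the claim with $f'=f$.
\end{proof}

\begin{observation}\label{obs:penalty}
Let $(\theta,P,\pi)$ be an $(\eps,k)$-sketch, and let $g:P\to[0,\infty)^V$ be a map. Suppose that $\{v:g_v(a)<1\}$ is contained in a member of $\mathcal W$ for every $a\in P$, and that $\sum_v|x_v|\,g_v(\pi(x))\le\delta/2$ for every $x\in\theta^{-1}(0)$. Then $G$ has a $(2k+1,\delta)$-cover by $\mathcal W$.
\end{observation}

\begin{proof}
As $\dim P\le k$, we can cover $P$ with multiplicity at most $k+1$ by finitely many closed sets $P_i$, on each of which every $g_v$ varies by less than $\frac12$. Pick $a_i\in P_i$, and label $\pi^{-1}(P_i)$ by a member of $\mathcal W$ containing $\{v:g_v(a_i)<1\}$. All labels at a point $x$ contain $\{v:g_v(\pi(x))\le\frac12\}$. This set has mass at least $1-\delta$ by Markov's inequality.
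\end{proof}

\begin{definition}
A set $W\subseteq V$ is a \emph{$d$-near-clique} if every $S\subseteq W$ contains at most $d|S|$ pairs of distinct non-adjacent vertices. Let $L=1536\ell$ and $D\ge1$. We call $W$ \emph{$D$-good} if it is a $d$-near-clique for some $d\ge1$ such that either $d\le8D$, or every $D$-near-clique $C\subseteq W$ satisfies $|W\setminus C|\ge Ld$.
\end{definition}

The next two lemmas are the second and third localization steps. They can be seen as continuous versions of the graph container method of Kleitman and Winston~\cite{kleitmanwinston}, applied to the complement of $G$.

\begin{lemma}\label{lem:good}
For every $\delta\in(0,1)$ there is $k=O(\ell^{31}\delta^{-6})$, depending only on $\ell$ and $\delta$, such that for every $D\ge1$ the graph $G$ has a $(k,\delta)$-cover by $D$-good sets.
\end{lemma}

\begin{proof}
Put $d_j=2^{\ell-j}$. For $0\le j<\ell$ and $A\subseteq V$ we define a set $R_j(A)$ as follows. If there is $Y\subseteq A$ with $|Y|\le8L$ such that $A\setminus M(Y)$ is a $(d_j/4)$-near-clique, then we fix one such $Y$ and let $R_j(A)=M(Y)$. Otherwise, $R_j(A)=\emptyset$.

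\medskip
\noindent\textbf{Claim.} \emph{If $U$ is a $d_j$-near-clique that is not $D$-good, then $A\setminus R_j(A)$ is a $(d_j/4)$-near-clique for every $A\subseteq U$.}

\begin{proof}
We have $d_j>8D$, and there is $Z\subseteq U$ with $|Z|<Ld_j$ such that $U\setminus Z$ is a $D$-near-clique. Start with $Y=\emptyset$. As long as some $u\in A$ has more than $d_j/8$ non-neighbors in $Z\setminus M(Y)$, add $u$ to $Y$. This stops after at most $8L$ steps. Then a set $S\subseteq A\setminus M(Y)$ contains at most $D|S|$ non-adjacent pairs that avoid $Z$, and at most $d_j|S|/8$ that meet $Z$. So a suitable set $Y$ exists.
\end{proof}

Let $\eps=\delta/(128\ell^2L)$. By Lemma~\ref{lem:sketch}(1), the set $V$ has an $(\eps,O(\ell^{31}\delta^{-6}))$-sketch $(\theta,P,\pi)$. For $a\in P$ put $g^0_v(a)=2(\ell+1)(a_v-0.1)_+$. Writing $A^j_s(a)=\{v:g^j_v(a)<s\}$, define for $0\le j<\ell$
\[g^{j+1}_v(a)=g^j_v(a)+4\ell\int_{\ell-j}^{\ell-j+1}\mathbf 1\big[v\in R_j(A^j_s(a))\big]\,ds.\]
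These functions are continuous, because the set of $s$ with $A^j_s(a)\ne A^j_s(a')$ has measure at most $\|g^j(a)-g^j(a')\|_1$. We verify the two conditions of Observation~\ref{obs:penalty} for $g=g^\ell$.

Fix $a$, and let $U_j=A^j_{\ell-j+1}(a)$ for $0\le j\le\ell$. Then $U_\ell=\{v:g_v(a)<1\}$, and $U_{j+1}\subseteq A^j_s(a)\subseteq U_j$ for all $s\in[\ell-j,\ell-j+1]$. It thus suffices to show that some $U_j$ is $D$-good. Suppose not. We show by induction that $U_j$ is a $d_j$-near-clique, which is clear for $j=0$. For the inductive step, choose $s$ uniformly from $[\ell-j,\ell-j+1]$. Each vertex of $U_{j+1}$ lies in $R_j(A^j_s(a))$ with probability less than $\frac14$. So each pair of vertices of $U_{j+1}$ lies in $A^j_s(a)\setminus R_j(A^j_s(a))$ with probability at least $\frac12$. By the claim, the latter set is always a $(d_j/4)$-near-clique. Taking expectations shows that $U_{j+1}$ is a $(d_j/2)$-near-clique. In the end, $U_\ell$ is a $1$-near-clique and hence $D$-good, a contradiction.

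Now let $x\in\theta^{-1}(0)$ and $a=\pi(x)$. By (i), the vector $g^0(a)$ vanishes on $\supp x$. Every $u\in U_0$ has $a_u<0.6$, so $|x|(M(u))\le2\eps$ by (ii). Hence each set $R_j(A^j_s(a))$ above has mass at most $16L\eps$. It follows that $\sum_v|x_v|\,g_v(a)\le\ell\cdot4\ell\cdot16L\eps=\delta/2$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $0<\rho\le\frac1{80}$ and $D=(\ell+1)\ell^2\rho^{-3}$. There is an integer $c\ge1$ such that $G$ has a $(c,\frac14)$-cover by a family of $D$-near-cliques $C$ that all satisfy
\[c\le1248\rho\,|V\setminus C|+5\ell.\]
\end{lemma}

\begin{proof}
Let $D_0=\ell^2\rho^{-3}$, and let $r_i$ be the least number of vertices whose removal from $V$ leaves an $iD_0$-near-clique. Since $r_0<2^\ell$, there is $0\le i\le\ell$ with $r_{i+1}\ge r_i/2$. Choose $Z$ of size $z=r_i$ such that $V\setminus Z$ is an $iD_0$-near-clique. Our family consists of all $(i+1)D_0$-near-cliques. These are $D$-near-cliques, and each of them misses at least $z/2$ vertices. So it suffices to achieve $c\le624\rho z+5\ell$.

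If $z=0$, take $c=1$, $\theta=0$ and the single label $V$. Otherwise let $\eps=D_0/(16z)$. By Lemma~\ref{lem:sketch}(2), the set $Z$ has an $(\eps,k)$-sketch $(\theta,P,\pi)$ with $k\le2\ell+312\rho z$. Let $\psi:\R\to[0,1]$ be a map that equals $1$ on $(-\infty,0.2]$ and $0$ on $[0.8,\infty)$. Define
\[g_v(a)=\frac1{D_0}\sum_{u\in Z\cap M(v)}\psi(a_u)+\begin{cases}10(a_v-0.1)_+&\text{if }v\in Z,\\0&\text{otherwise.}\end{cases}\]
Let $C=\{v:g_v(a)<1\}$. Every $u\in C\cap Z$ has $\psi(a_u)=1$, so every vertex of $C$ has fewer than $D_0$ non-neighbors in $C\cap Z$. Thus $C$ is an $(i+1)D_0$-near-clique. For $x\in\theta^{-1}(0)$, conditions (i) and (ii) give
\[\sum_v|x_v|\,g_v(\pi(x))=\frac1{D_0}\sum_{u\in Z}\psi(\pi(x)_u)\,|x|(M(u))\le\frac{2\eps z}{D_0}=\frac18.\]
Observation~\ref{obs:penalty} now yields the cover, with $c=2k+1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main},~\ref{thm:exact} and~\ref{thm:exp}}

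From now on, $G$ may again have any number of vertices. It remains to turn cohomology into odd clique minors. The first lemma provides the vertices of the branch sets.

\begin{lemma}\label{lem:link}
Every set $C\subseteq V$ contains disjoint sets $S,X,Y$ with $|X|=|Y|=\lambda(C)-|S|$ such that each vertex of $S$ is adjacent to all other vertices of $S\cup Y$.
\end{lemma}

\begin{proof}
For $A,B\subseteq V$, let $K(A,B)$ be the subcomplex of all $x\in K(G)$ with $\supp x^+\subseteq A$ and $\supp x^-\subseteq B$. We show by induction on $s$ that if $\widetilde H^{s-1}(K(A,B);\Z)\ne0$, then there are disjoint sets $S\subseteq A\cap B$, $X\subseteq A$ and $Y\subseteq B$ with $|X|=|Y|=s-|S|$ and with the stated adjacencies. The lemma follows from the case $A=B$.

For $s=0$, take empty sets. Let $s\ge1$. We may assume that $(A,B)$ is inclusion-minimal with $\widetilde H^{s-1}(K(A,B);\Z)\ne0$. The complex is neither empty nor a simplex, so $A\ne\emptyset$. Choose $v\in A$, with $v\in B$ if possible. The link of the vertex $e_v$ is $K(A\setminus\{v\},B\setminus M(v))$. In the exact sequence
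\[\widetilde H^{s-2}\big(K(A\setminus\{v\},B\setminus M(v))\big)\to\widetilde H^{s-1}\big(K(A,B)\big)\to\widetilde H^{s-1}\big(K(A\setminus\{v\},B)\big)\]
the last group vanishes by minimality. So the first group is nonzero, and the induction hypothesis gives sets $S,X,Y$ for the link.

If $v\in B$, add $v$ to $S$. Otherwise $A\cap B=\emptyset$, and hence $S=\emptyset$. Since $K(A,B)$ is not a cone with apex $e_v$, there is a vertex $u\in B\cap M(v)$. Add $v$ to $X$ and $u$ to $Y$.
\end{proof}

The two-vertex trees in the next proof form an odd connected pairing in the sense of~\cite{kssw}.

\begin{lemma}\label{lem:minor}
Let $\ell\ge2$ be an integer and $D\ge1$. Let $W$ be a $D$-good set of size at most $2^\ell$, and let $C\subseteq W$ be a $D$-near-clique. Then
\[\lambda(C)+\frac{|W\setminus C|}{96\ell}\le\oh(G)+134D^2.\]
\end{lemma}

\begin{proof}
Take $S,X,Y$ from Lemma~\ref{lem:link}, and let $m=|Y|$. Suppose first that $m\ge2$, and choose a bijection $\sigma:Y\to X$ uniformly at random. The expected number of $y\in Y$ not adjacent to $\sigma(y)$ is at most $2Dm/m=2D$. The expected number of pairs $\{y,y'\}\subseteq Y$ for which neither $yy'$ nor $\sigma(y)\sigma(y')$ is an edge is at most $(Dm)^2/\binom m2\le4D^2$. For some $\sigma$, we can therefore destroy all these defects by discarding at most $6D^2$ vertices of $Y$. If $m\le1$, we discard all of $Y$.

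Take the vertices of $S$ and the remaining edges $y\sigma(y)$ as trees. Color $S\cup Y$ white and $X$ black. This gives an odd clique expansion in $G[C]$ with at least $\lambda(C)-6D^2$ trees, each of which has exactly one white vertex.

Let $d$ witness that $W$ is $D$-good, and put $R=W\setminus C$ and $q=|R|$. We claim that
\begin{equation}\label{eq:gain}
\oh(G)\ge\lambda(C)-6D^2+\frac q{48\ell}-16d.
\end{equation}
This implies the lemma, since either $16d\le128D$ or $16d\le16q/L=q/(96\ell)$. If $q<200d$, then~\eqref{eq:gain} follows from the previous paragraph, so assume that $q\ge200d$.

Let $B$ be the set of vertices of $W$ with at least $q/4$ non-neighbors in $R$. Counting the non-adjacent pairs in $B\cup R$ gives $|B|q/4\le2d(|B|+q)$. Hence $|B|\le16d\le q/12$. Discard the at most $16d$ trees whose white vertex lies in $B$.

We now construct disjoint stars in $R\setminus B$, continuing as long as fewer than $q/12$ vertices have been used. Choose an unused vertex $z\in R\setminus B$ as the center. For every $v\in W\setminus B$, the number of unused vertices of $R\setminus B$ adjacent to both $v$ and $z$ is at least
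\[q-2(q/4+1)-q/12-q/12\ge q/4.\]
So for every subset of $W\setminus B$, some unused neighbor of $z$ in $R\setminus B$ is adjacent to at least a quarter of it. As $(3/4)^{3\ell}2^\ell<1$, we can greedily choose at most $3\ell$ such neighbors as leaves, in such a way that every vertex of $W\setminus B$ is adjacent to a leaf. Each star has at most $4\ell$ vertices, so we obtain at least $q/(48\ell)$ stars.

Color the centers black and the leaves white. All white vertices of our trees now lie in $W\setminus B$. Hence each star is joined to every other tree by an edge with two white ends. This proves~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
Let $h=\oh(G)$. As $\mathsf B(G)$ is non-empty, $G$ has an edge, and so $h\ge2$. Since $\mathsf B(G)\subseteq\mathsf B_0(G)$, we have $t-2\le\ind K(G)$. By Lemma~\ref{lem:small}, the graph $G$ has a $(k_0,\frac14)$-cover by sets of size at most $2^\ell$, where $\ell\ge2$ is an integer with $\ell=O(\log h)$. Let $k_1=O(\ell^{31})$ be given by Lemma~\ref{lem:good} for $\delta=1/(4k_0)$. Recall that $k_1$ does not depend on $D$, and put
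\[k=2k_0k_1,\qquad\rho=\frac1{3\cdot10^6\,k\ell},\qquad D=(\ell+1)\ell^2\rho^{-3}=O(\ell^{99}).\]
By Lemma~\ref{lem:good} and Lemma~\ref{lem:operations}(3), the graph $G$ has a $(k,\frac12)$-cover by $D$-good sets of size at most $2^\ell$.

Let $W$ be such a set. Lemma~\ref{lem:near} gives a $(c(W),\frac14)$-cover of $G[W]$ by $D$-near-cliques $C$ satisfying
\[12k\,c(W)\le\frac{|W\setminus C|}{192\ell}+60k\ell.\]
By Lemma~\ref{lem:minor}, each of them satisfies
\[\lambda(C)+12k\,c(W)\le\tfrac12\lambda(C)+\tfrac12(h+134D^2)+60k\ell.\]
The same lemma gives $\lambda(C)\le h+134D^2$. Moreover, the complement of $G[C]$ has average degree at most $2D$, so Tur\'an's theorem gives $\lambda(C)\le|C|\le(2D+1)\omega(G)$. Lemma~\ref{lem:glue} now shows that
\begin{equation}\label{eq:final}
t\le\tfrac12h+\tfrac12\min\{h,(2D+1)\omega(G)\}+O(\ell^{198}).
\end{equation}

Both theorems hold if $h\ge t$, so suppose that $h<t$. Then $\ell=O(\log t)$, and~\eqref{eq:final} yields $t\le h+O((\log t)^{198})$. This proves Theorem~\ref{thm:main}. If in addition $\omega(G)\le t/(\log t)^{100}$, then~\eqref{eq:final} yields $t\le t/2+O(t/\log t)+O((\log t)^{198})$. This is impossible for large $t$, which proves Theorem~\ref{thm:exact}.
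\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
As above, $G$ has a $(k_0,\frac14)$-cover by sets of size at most $2^\ell$, where $\ell=O(\log\oh(G))$. Let $W$ be such a set, let $\omega=\omega(G)$, and apply Lemma~\ref{lem:sketch}(1) to $G[W]$ with $\eps=1/(3\omega)$. We obtain an odd map $\theta:K[W]\to\R^m$ with $m=O(\ell^{13}\omega^6)$.

Suppose that $\theta(x)=0$, and let $Q$ be a maximal clique in $G[\supp x]$. Then $\supp x\subseteq M(Q)$, so (i) and (ii) give $1=|x|(M(Q))\le2\eps\omega<1$, a contradiction. Hence $\theta$ has no zero, and it forms a cover of $G[W]$ without any sets $X_i$. By Lemma~\ref{lem:operations}(3), there is an odd map $K(G)\to\R^{2k_0m}$ without zeros. Therefore
\[t\le\ind K(G)+2=O\big(\omega^6(\log\oh(G))^{13}\big),\]
and the theorem follows.
\end{proof}

\end{document}
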